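\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}
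\DeclareMathOperator{\Spec}{Spec}

\title{A note on the Segal conjecture for $I$-complete spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burklund and Subramanian used synthetic spectra to show that $X \to X^{tC_p}$ is an isomorphism whenever $X$ is $p$-complete and bounded below, and its homology is complete at the augmentation ideal of the Steenrod algebra. We give a short proof using the ordinary Adams tower of $X$ and elementary properties of $\Ext$. Both arguments rest on a classical $\Ext$ calculation of Lin--Davis--Mahowald--Adams and Gunawardena. We also derive that calculation directly from Milnor's formulas for the dual Steenrod algebra.
\end{abstract}

\section{Introduction}

Segal's conjecture, proved in general by Carlsson \cite{Car84}, identifies the zeroth stable cohomotopy of the classifying space of a finite group with a completion of its Burnside ring. For the group $C_p$ it comes down to a statement about the canonical map $X \to X^{hC_p} \to X^{tC_p}$, which is defined for any spectrum $X$ with trivial action.

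\begin{thm}[\cite{Lin80, Gun80}] \label{thm:lin}
For the $p$-complete sphere, $\Ss_p \to \Ss_p^{tC_p}$ is an isomorphism.
\end{thm}

By exactness the sphere may be replaced by any finite spectrum, and Yuan showed that it may be replaced by an infinite sum of copies of $\Ss$ \cite{Yua23}. Burklund and Subramanian found a homological condition which covers these cases and many others \cite[Theorem~3.3]{BS24}. This note gives a simpler proof of their theorem.

\begin{thm}[Theorem~\ref{thm:main}]
The canonical map $X \to X^{tC_p}$ is an isomorphism for every $p$-complete, bounded below spectrum $X$ with $I$-complete mod $p$ homology.
\end{thm}

\begin{defn}
Write $\A$ for the mod $p$ Steenrod algebra and $I$ for its augmentation ideal. A graded $\A$-module $M$ is \emph{$I$-complete} if $M \to \varprojlim_n M/I^nM$ is bijective in each degree.
\end{defn}

Lin wrote the Tate construction as an inverse limit and formed the corresponding limit of Adams spectral sequences. Burklund and Subramanian form this limit in synthetic spectra, reduce modulo $\tau$ to Hovey's stable category of comodules, and there pass to the $I$-adic associated graded. To do so they must show that limits can be moved past $\tau$-inversion, past tensor products and past the forgetful functor \cite[Lemmas~2.7 and~3.4, Corollary~3.5]{BS24}. Subramanian's recent extension to finite $p$-groups \cite{Sub26} uses the same framework and the same three results.

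We never take a limit of spectral sequences. Let $Q(X)$ be the cofiber of $X \to X^{tC_p}$. The key observation is that there is a single $\A$-module $K$ with
\[ \pi_* Q(Y) \cong \Hom_\A(K, H_*Y) \]
for all bounded below $\F_p$-module spectra $Y$. Applying $Q$ to the Adams tower of $X$ then shows that $Q(X)=0$ as soon as $\Ext_\A(K,H_*X)=0$. The classical calculation says that $\Ext_\A(K,\F_p)=0$, and this vanishing passes formally to $I$-complete modules because products of modules are exact. Synthetic spectra, comodules and the three interchange results are no longer needed.

\begin{rmk}
We keep two ideas from \cite{BS24}: filtering by powers of $I$, and writing a vector space as a retract of a product. Replacing comodules by $\A$-modules also has precedents. Salch does this for the ordinary Adams $E_2$-page \cite{Sal26}, and Lun{\o}e-Nielsen and Rognes do it for a limit Adams spectral sequence in the finite type setting \cite[Section~4]{LNR26}.
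\end{rmk}

Section~\ref{sec:adams} recalls the Adams tower, and Section~\ref{sec:main} proves the main theorem from the same $\Ext$ calculation that is quoted in \cite{BS24}. A reader content to quote it can stop there. Section~\ref{sec:ext} gives a short proof of the calculation, so that no case of the Segal conjecture need be assumed. Section~\ref{sec:ex} contains two examples.

\section{Steenrod modules and the Adams tower} \label{sec:adams}

We grade everything homologically, so $\A = \pi_*\map(\F_p,\F_p)$ lies in degrees $\le 0$. It acts on $H_*X = \pi_*(\F_p \otimes X)$ through the first factor.\footnote{The other usual action on homology differs from this one by the antipode, and gives the same $I$-adic filtration.} Modules are graded left modules with no finiteness conditions, limits of modules are formed degreewise, and $\Hom$ and $\Ext$ include all internal degrees. The graded dual $M^\vee$ is a module by means of the antipode.

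\begin{lem} \label{lem:inj}
Let $Y$ be a bounded below $\F_p$-module spectrum. Then $H_*Y$ is an injective $\A$-module, and for every spectrum $Z$ taking homology gives an isomorphism
\[ \pi_*\map(Z,Y) \cong \Hom_\A(H_*Z,H_*Y). \]
\end{lem}

\begin{proof}
This is standard. The action map $H_*Y \to \pi_*Y$ is adjoint to an $\A$-linear map $H_*Y \to \Hom_{\F_p}(\A,\pi_*Y)$. For $Y=\F_p$ this is the usual identification of $H_*\F_p$ with the dual of $\A$. In general $Y$ is a bounded below sum of shifts of $\F_p$, and both sides commute with such sums because $\A$ has finite type. So $H_*Y$ is coinduced from $\pi_*Y$. It is therefore injective, and
\[ \Hom_\A(H_*Z,H_*Y) \cong \Hom_{\F_p}(H_*Z,\pi_*Y) \cong \pi_*\map(Z,Y). \qedhere \]
\end{proof}

\begin{rec} \label{rec:adams}
Let $X$ be bounded below. Its Adams tower consists of the spectra $X_s \coloneqq \fib(\Ss \to \F_p)^{\otimes s} \otimes X$ for $s \ge 0$, with layers $Y_s \coloneqq X_s/X_{s+1} = \F_p \otimes X_s$.
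\begin{enumerate}
\item The $X_s$ are uniformly bounded below, since $\fib(\Ss \to \F_p)$ is connective.
\item If $X$ is $p$-complete, then $\varprojlim_s X_s = 0$ \cite[Theorem~6.6]{Bou79}.
\item Each $X_s \to Y_s$ is injective on homology. Hence the composites $Y_s \to \Sigma X_{s+1} \to \Sigma Y_{s+1}$ give an exact sequence
\[ 0 \to H_*X \to H_*(Y_0) \to H_*(\Sigma Y_1) \to H_*(\Sigma^2 Y_2) \to \cdots. \]
By Lemma~\ref{lem:inj} this is an injective resolution of the $\A$-module $H_*X$.
\end{enumerate}
\end{rec}

\section{The Segal conjecture for \texorpdfstring{$I$}{I}-complete homology} \label{sec:main}

We first define $K$ and compute $Q$ on the layers of the Adams tower.

\begin{cons}
For odd $p$ we have $H^*(BC_p) = \F_p[t] \otimes \Lambda(u)$ with $t \in H^2$ and $u \in H^1$, and for $p=2$ we have $H^*(BC_2) = \F_2[t]$ with $t \in H^1$. The Steenrod action extends uniquely, subject to the Cartan formula, to
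\[ P \coloneqq H^*(BC_p)[t^{-1}]. \]
Dualizing the unit $\F_p \to P$ gives a short exact sequence of $\A$-modules, which defines $K$:
\[ 0 \to K \to P^\vee \xrightarrow{\ \epsilon\ } \F_p \to 0. \]
\end{cons}

\begin{thm}[\cite{LDMA80, Gun80}] \label{thm:ext}
The map $\epsilon$ induces an isomorphism on $\Ext_\A(-,\F_p)$. Equivalently, $\Ext^s_\A(K,\F_p)=0$ for all $s \ge 0$.
\end{thm}

The usual statement, which is the rank one case of \cite[Theorem~1.1]{AGM85}, concerns the $\A$-linear map $\res \colon P \to \F_p$ that takes the coefficient of $ut^{-1}$ (of $t^{-1}$ if $p=2$). It says that $\res$ induces an isomorphism on $\Tor^\A(\F_p,-)$, or dually on $\Ext_\A(-,\F_p)$. The perfect pairing $(a,b) \mapsto \res(ab)$ identifies a shift of $P$ with $P^\vee$, and $\res$ with $\epsilon$. An independent proof of Theorem~\ref{thm:ext} is given in Section~\ref{sec:ext}.

\begin{lem} \label{lem:corep}
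For bounded below $\F_p$-module spectra $Y$ there is an isomorphism
\[ \pi_*Q(Y) \cong \Hom_\A(K,H_*Y), \]
which is natural for all maps of underlying spectra.
\end{lem}

\begin{proof}
Let $\lambda$ be a faithful complex character of $C_p$, and consider the stunted lens spectra $L_k \coloneqq (\Ss^{-k\lambda})_{hC_p}$ for $k \ge 0$. For any spectrum $Y$ we have the classical formula
\[ Y^{tC_p} \cong \varinjlim_k\, (\Ss^{k\lambda} \otimes Y)^{hC_p} \cong \varinjlim_k \map(L_k,Y) \]
(cf.\ \cite{GM95}). To see it, take the colimit of the norm cofiber sequences of $\Ss^{k\lambda} \otimes Y$. The orbit terms have colimit zero since $\varinjlim_k \Ss^{k\lambda}$ is contractible, and the Tate terms are constant since $\Ss^{k\lambda}/\Ss$ is built from finitely many free cells. In this formula the canonical map is induced by $L_0 = \Sigma^\infty_+BC_p \to \Ss$.

Under the Thom isomorphisms, $H^*L_k \to H^*L_{k+1}$ is multiplication by the Euler class of $\lambda$, which generates $H^2(BC_p)$. Thus $\varinjlim_k H^*L_k = P$, and $H^*L_k$ is the submodule of elements of degree $\le 2k$. Dually, $H_*L_k$ is the quotient of $P^\vee$ by its elements of degree $<-2k$. As $H_*Y$ is bounded below, every homogeneous map $P^\vee \to H_*Y$ factors through one of these quotients. Lemma~\ref{lem:inj} now gives
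\[ \pi_*Y^{tC_p} \cong \varinjlim_k \Hom_\A(H_*L_k,H_*Y) = \Hom_\A(P^\vee,H_*Y), \]
and the canonical map from $\pi_*Y \cong \Hom_\A(\F_p,H_*Y)$ is $\epsilon^*$. This map is injective, and its cokernel is $\Hom_\A(K,H_*Y)$ because $H_*Y$ is an injective module. None of these maps depends on the $\F_p$-module structure of $Y$.
\end{proof}

\begin{thm} \label{thm:main}
Suppose that $X$ is $p$-complete and bounded below, and that $H_*X$ is $I$-complete. Then $X \to X^{tC_p}$ is an isomorphism.
\end{thm}

\begin{proof}
We first show that $\Ext_\A(K,-)$ vanishes on $M \coloneqq H_*X$. The modules on which it vanishes are closed under shifts, products and retracts, and satisfy two-out-of-three in short exact sequences. They include $\F_p$ by Theorem~\ref{thm:ext}. A module killed by $I$ is just a graded vector space, so it is a retract of a product of shifts of $\F_p$. Hence they include each $I^nM/I^{n+1}M$, and by induction each $M/I^nM$. Finally they include $M$, since completeness and the surjectivity of the transition maps give an exact sequence
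\[ 0 \to M \to \prod_n M/I^nM \xrightarrow{\ 1-\mathrm{shift}\ } \prod_n M/I^nM \to 0. \]

Now apply the exact functor $Q$ to the Adams tower of $X$. The towers $X_s$ and $X_s^{hC_p}$ have limit zero by Recollection~\ref{rec:adams}(2). So does $(X_s)_{hC_p} = \Sigma^\infty_+BC_p \otimes X_s$. Indeed, this is clear with a finite skeleton in place of $BC_p$, and by Recollection~\ref{rec:adams}(1) one skeleton computes any given finite range of homotopy groups for all $s$ at once. Therefore $\varprojlim_s Q(X_s)=0$, that is,
\[ Q(X) \cong \varprojlim_s Q_s, \qquad\text{where } Q_s \coloneqq Q(X/X_s). \]

The fiber sequences $Q(Y_s) \to Q_{s+1} \to Q_s$ give a complex
\[ 0 \to \pi_*Q(Y_0) \to \pi_*Q(\Sigma Y_1) \to \pi_*Q(\Sigma^2 Y_2) \to \cdots. \]
By Lemma~\ref{lem:corep} and Recollection~\ref{rec:adams}(3) its cohomology is $\Ext_\A(K,M)=0$. It follows by induction, starting from $Q_0=0$, that each $Q_{s+1} \to Q_s$ is zero on homotopy groups. Indeed, let $z \in \pi_*Q_s$ lift to $Q_{s+1}$. By induction $z$ dies in $Q_{s-1}$, so it comes from some $y \in \pi_*Q(Y_{s-1})$. Since $z$ lifts, $y$ is a cocycle and hence a coboundary, and coboundaries map to zero in $\pi_*Q_s$. We conclude that $Q(X)=0$.
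\end{proof}

\section{The Ext calculation} \label{sec:ext}

We now prove Theorem~\ref{thm:ext}. Formulas are written for odd $p$. For $p=2$, delete $u$, the $\tau_i$ and all second coordinates.

The idea is that $\Ext_\A(\F_p,P)$ is the cohomology of a groupoid, and that conjugation by an Artin--Schreier isogeny splits this groupoid as a product. One factor computes $\Ext_\A(\F_p,\F_p)$ and the other is acyclic. The conjugation is an algebraic form of the total power operation, which also underlies the Singer construction used in \cite{AGM85}. For the description of power operations by isogenies see \cite{And95, BJ95}. The acyclic factor is, apart from the class $u$, the complex in Nikolaus's proof of the Segal conjecture \cite{Nik26}. He reaches it from B\"okstedt periodicity by a descent inspired by Hahn and Wilson \cite{HW21}.

\begin{rec}[Milnor \cite{Mil58}] \label{rec:milnor}
Put $(V \hotimes W)_d \coloneqq \prod_j V_{d-j} \otimes W_j$. The dual Steenrod algebra is $\A_* = \F_p[\xi_1,\xi_2,\dots] \otimes \Lambda(\tau_0,\tau_1,\dots)$, and the action on $P$ is adjoint to a ring map $\psi \colon P \to P \hotimes \A_*$. With $\xi_0=1$, this map and the coproduct are given by
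\begin{align*}
\psi(t) &= \sum_i t^{p^i} \otimes \xi_i, & \Delta(\xi_n) &= \sum_i \xi_{n-i}^{p^i} \otimes \xi_i, \\
\psi(u) &= u \otimes 1 + \sum_i t^{p^i} \otimes \tau_i, & \Delta(\tau_n) &= \tau_n \otimes 1 + \sum_i \xi_{n-i}^{p^i} \otimes \tau_i.
\end{align*}
By the bar resolution, $\Ext_\A(\F_p,P)$ is the cohomology of $\Hom_{\F_p}(\A^{\otimes\bullet},P) = P \hotimes \A_*^{\otimes\bullet}$. The cofaces are given by $\psi$, $\Delta$ and the unit.
\end{rec}

For a free resolution $F_\bullet$ of $\F_p$ and any module $N$, the complex $F_\bullet \otimes N$ is a free resolution of $N$. Hence $\Ext_\A(N,\F_p) \cong \Ext_\A(\F_p,N^\vee)$, naturally in $N$. Since $P^{\vee\vee}=P$, our task is to show that the unit
\begin{equation} \label{eq:unit}
\A_*^{\otimes\bullet} \to P \hotimes \A_*^{\otimes\bullet}
\end{equation}
is a quasi-isomorphism.

\begin{cons}
Let $R$ range over graded-commutative $\F_p$-algebras, and write $\Spec B$ for the functor $R \mapsto \Hom_{\mathrm{alg}}(B,R)$. Put $G \coloneqq \Spec \A_*$. We view $g \in G(R)$ as the substitution
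\[ g(T,U) = \big(f(T),\, U+h(T)\big), \qquad f = \sum_{i \ge 0} g(\xi_i)T^{p^i}, \quad h = \sum_{i \ge 0} g(\tau_i)T^{p^i}. \]
Then $\Delta$ corresponds to $(g_1,g_2) \mapsto g_2 \circ g_1$. Call $g$ \emph{small} if it vanishes on $\A_*$ in large degrees. Equivalently, $f$ and $h$ are polynomials and $g$ is the identity modulo nilpotents. The small elements form a subgroup $\hG(R)$.

A \emph{point} is an element $x=(t_x,u_x)$ of $(\Spec P)(R)$, so $t_x$ is a unit. Small substitutions act on points by evaluation, and this action corresponds to $\psi$. We define two groupoids, functorial in $R$, whose objects are the points.
\begin{enumerate}
\item In $\TT$, a morphism $x \to y$ is a small $g$ with $g(x)=y$.
\item In $\DD$, there is one morphism $x \to y$ if $t_x-t_y$ is nilpotent, and none otherwise.
\end{enumerate}

For a set-valued functor $Z$, let $\OO(Z)_d$ consist of the natural maps $Z(R) \to R_d$. Then $\OO(\Spec B)=B$, and $\OO$ turns increasing unions into limits. As $\hG^s$ is the union over $n$ of $\Spec(\A_*^{\otimes s}/\text{degrees}>n)$ and $\A_*$ has finite type, we get
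\begin{equation} \label{eq:functions}
\OO(Z \times \hG^s) = \OO(Z) \hotimes \A_*^{\otimes s}
\end{equation}
whenever $Z$ is an increasing union of functors $\Spec B$. For a groupoid-valued functor, let $C^\bullet(-)$ denote $\OO$ of its nerve. By \eqref{eq:functions} and Recollection~\ref{rec:milnor},
\[ C^\bullet(BG) = C^\bullet(B\hG) = \A_*^{\otimes\bullet} \qquad\text{and}\qquad C^\bullet(\TT) = P \hotimes \A_*^{\otimes\bullet}, \]
and \eqref{eq:unit} is induced by the forgetful functor $\TT \to BG$.
\end{cons}

Each point $x$ determines a polynomial substitution $q_x \in G(R)$ which sends $x$ to zero:
\[ q_x(T,U) \coloneqq \big(\wp_x(T),\, U-c_xT\big), \qquad \wp_x(T) \coloneqq T - t_x^{1-p}T^p, \quad c_x \coloneqq u_x/t_x. \]

\begin{lem} \label{lem:split}
Sending $g \colon x \to y$ to $(x \to y,\ q_y \circ g \circ q_x^{-1})$ defines an isomorphism $\TT \cong \DD \times B\hG$.
\end{lem}

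\begin{proof}
The formula respects composition, and neither side has morphisms $x \to y$ unless $t_x-t_y$ is nilpotent. Fix such $x$ and $y$, let $g \in G(R)$, and put $\tilde g = q_y \circ g \circ q_x^{-1}$. We must show that $\tilde g$ is small if and only if $g$ is small and $g(x)=y$. In coordinates, $q_y \circ g = \tilde g \circ q_x$ reads
\begin{equation} \label{eq:conj}
\wp_y \circ f = \tilde f \circ \wp_x, \qquad h - c_yf + c_xT = \tilde h \circ \wp_x.
\end{equation}
Modulo nilpotents we have $q_x=q_y$, as $u_x$ and $u_y$ square to zero. So $g$ is the identity modulo nilpotents if and only if $\tilde g$ is.

Suppose that $g$ is small and $g(x)=y$. Then both left sides in \eqref{eq:conj} are additive polynomials vanishing at $t_x$. The leading coefficient of $\wp_x$ is a unit, so long division writes any additive polynomial as $w \circ \wp_x + bT$ with $w$ an additive polynomial. If it vanishes at $t_x$, then $b=0$. Since the power series $\wp_x$ is invertible under composition, $\tilde f$ and $\tilde h$ are polynomials. Thus $\tilde g$ is small.

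Conversely, suppose that $\tilde g$ is small. Then both right sides in \eqref{eq:conj} are polynomials vanishing at $t_x$, and $a_i \coloneqq g(\xi_i)$ is nilpotent for $i \ge 1$. The first equation gives $a_{i+1} = t_y^{1-p}a_i^p$ for large $i$, so the $a_i$ are eventually zero. Hence $f$ is a polynomial, and by the second equation so is $h$. Thus $g$ is small. Evaluating the first equation at $t_x$ shows that the nilpotent element $\delta = f(t_x)-t_y$ satisfies
\[ 0 = \wp_y(\delta) = \delta\big(1-(\delta/t_y)^{p-1}\big), \]
so $\delta=0$. Evaluating the second equation at $t_x$ now gives $u_x+h(t_x)=u_y$. Therefore $g(x)=y$.
\end{proof}

The proof of the next lemma is that of \cite[Lemma~4]{Nik26}, which follows a remark of Ogus.

\begin{lem} \label{lem:acyclic}
The unit $\F_p \to C^\bullet(\DD)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $P_n \coloneqq \F_p[t^{\pm p^n}] \subseteq P$. The element $t_x-t_y$ is nilpotent exactly when $x$ and $y$ agree on some $P_n$. So $C^\bullet(\DD)$ is the limit, along surjections, of the Amitsur complexes $P^{\otimes_{P_n}(\bullet+1)}$. The $n$th complex is a resolution of $P_n$, because $P$ is free over $P_n$. In each internal degree, the inclusion $\F_p \subseteq P_n$ is an equality for large $n$. The Milnor sequence gives the claim.
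\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By \eqref{eq:functions} we have
\[ C^\bullet(\DD \times B\hG)_d = \prod_j C^\bullet(\DD)_{d-j} \otimes C^\bullet(B\hG)_j. \]
Products of vector spaces are exact, so Lemma~\ref{lem:acyclic} and the Eilenberg--Zilber theorem show that the projection $\DD \times B\hG \to B\hG$ induces a quasi-isomorphism on $C^\bullet$. By Lemma~\ref{lem:split}, so does
\[ \varphi \colon \TT \to BG, \qquad (g \colon x \to y) \mapsto q_y \circ g \circ q_x^{-1}. \]
The $q_x$ form a natural isomorphism from the forgetful functor to $\varphi$. This gives a simplicial homotopy on nerves, natural in $R$, and hence a cochain homotopy between \eqref{eq:unit} and $\varphi^*$. So \eqref{eq:unit} is a quasi-isomorphism.
\end{proof}

\section{Examples around \texorpdfstring{$I$}{I}-completeness} \label{sec:ex}

Many spectra with $I$-complete homology are listed in \cite[Section~4]{BS24}. We add two examples about the role of the hypothesis. Choose a cell structure of finite type on the spectrum $\F_p$, with a single bottom cell in dimension $0$, and let $W_n$ be its $n$-skeleton.

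\begin{ex}
Completeness cannot be weakened to the condition $\bigcap_k I^kH_*X=0$.
\end{ex}

\begin{proof}[Details]
Let $X$ be the $p$-completion of $\bigoplus_n W_n$. Its homology is a sum of finite modules, so it satisfies the condition. The mapping telescope gives a cofiber sequence $X \to X \to \F_p$. Since $\pi_*Q(\F_p) \cong P/\F_p$ is nonzero, so is $Q(X)$.
\end{proof}

\begin{ex}
The proof of Theorem~\ref{thm:main} uses $I$-completeness only to get $\Ext_\A(K,H_*X)=0$, and this is a strictly weaker hypothesis.
\end{ex}

\begin{proof}[Details]
Let $X$ be the $p$-completed cofiber of the map $\bigoplus_n \Ss \to \prod_n W_n$ given by the bottom cells. Homology commutes with products of connective spectra, so
\[ H_*X = \Big(\prod_n H_*W_n\Big) \Big/ \bigoplus_n \F_p. \]
The closure properties in the proof of Theorem~\ref{thm:main} give $\Ext_\A(K,H_*X)=0$. On the other hand, for any nonzero homogeneous $\theta \in \A$ the bottom class lies in $\theta H_*\F_p$, and hence in $\theta H_*W_n$ for all large $n$. Every $I^k$ is nonzero, so the nonzero group $H_0X = \prod_n \F_p/\bigoplus_n \F_p$ lies in every $I^kH_*X$. Thus $H_*X$ is not $I$-complete.
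\end{proof}

\end{document}
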